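# Relaxation of coarse-grained collisionless dynamics to a single stationary state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the lowest-order effective equation of symplectic coarse graining drives self-gravitating systems to a single stationary state. For spherical systems in three dimensions, under two-sided bounds on the diffusion coefficient, global weak solutions exist for all bounded data of finite mass and energy, and every such solution converges. The data may be arbitrarily far from equilibrium, and mass may escape. The proof rests on two facts. The distribution of actions converges, because its drift is bounded by the dissipation of a Casimir. A spherical stationary state of the Vlasov–Poisson system is determined by its distribution of actions, with no monotonicity or stability assumption. We obtain the same results for one-dimensional gravity, without symmetry and up to translations.

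## I. Introduction

On collisionless time scales, a system with long-range interactions obeys the Vlasov equation $\partial_t f=\{H,f\}$, where $H=p^2/2+U$ and $U$ is the potential generated by $f$. Macroscopic observables usually settle to a quasi-stationary state (QSS), a process known as violent relaxation [1]. Rigorous results on this process are perturbative [2,3], and some solutions oscillate forever [4].

Giachetti, Santini and Casetti [5] proposed that a coarse-grained distribution function, which we also call $f$, obeys at lowest order

$$\partial_t f=\{H,f\}+\mu\,\{H,\{H,f\}\},\qquad \mu>0. \tag{1}$$

They showed formally that Eq. (1) conserves mass and energy and dissipates convex Casimirs. They also computed $\mu$ in one dimension, estimated damping times by a scaling argument, and suggested using Eq. (1) with an ansatz for $\mu$ as a general model of violent relaxation. Barbieri *et al.* [6] extended the derivation to instantaneously integrable systems. For spherical $f$ their equation reduces to Eq. (1), with $\mu$ depending also on the angular momentum.

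Neither work shows that solutions exist or that they reach a QSS. Casimir dissipation can show at most that limit points are stationary. Even at fixed mass and energy the stationary states form an infinite-dimensional family, along which a solution might drift forever. Our aim is to exclude this drift for gravitational systems and to identify what selects the limit.

Section II states the main theorem. Section III shows that actions determine a stationary state, and Sec. IV proves convergence. Section V treats one-dimensional systems, and Sec. VI discusses related work and open problems. Technical estimates and the existence proof are in the appendices.

## II. Coarse-grained evolution of spherical systems

Set $G=1$, $r=|q|$, $L=|q\times p|$ and $d\Gamma=dq\,dp$. Let $f$ be spherical, that is, invariant under simultaneous rotations of $q,p\in\mathbb R^3$. Let $\rho=\int f\,dp$, and let $m(r)$ be the mass within radius $r$. The potential and the kinetic and potential energies are

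$$U(r)=-\int_r^\infty \frac{m(s)}{s^2}\,ds,\qquad K=\frac12\int p^2f\,d\Gamma,\qquad W=-\frac12\int_0^\infty\frac{m^2}{r^2}\,dr .$$

Put $D=-\{H,\cdot\}=p\cdot\nabla_q-\nabla U\cdot\nabla_p$. Since $\mu$ is constant along orbits, Eq. (1) reads $\partial_tf+Df=D(\mu Df)$, and we use this form. We assume that, for some $0<\theta\le1/8$ and $c,C>0$,

$$c\,w^{-1+4\theta}\le\mu\le C\,w^{-4\theta},\qquad w=1+|H|. \tag{2}$$

The potential will be bounded. So Eq. (2) allows any coefficient lying between two positive constants on bound orbits, and its decay requirement concerns only fast escaping particles.

Let $f_{\rm in}$ be spherical, with $0\le f_{\rm in}\le f_{\max}$, mass $M$, finite kinetic energy and total energy $\mathcal E_{\rm in}$. A *weak solution* is a spherical $f(t)$, weakly continuous in $L^2$, with $f(0)=f_{\rm in}$ and the following properties.

(a) At all times $0\le f\le f_{\max}$, the mass is $M$, $K$ is finite, and $K+W\le\mathcal E_{\rm in}$.

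(b) The distribution $g=Df$ is a function, vanishing where $f=0$, and

$$\int_0^\infty I\,dt<\infty,\qquad I(t)=\int\mu f^{\theta-1}g^2\,d\Gamma. \tag{3}$$

(c) For every $\phi\in C^1_c(\mathbb R^6)$,

$$\frac{d}{dt}\int f\phi\,d\Gamma=\int(f-\mu g)\,D\phi\,d\Gamma. \tag{4}$$

Smooth decaying solutions qualify, since they satisfy $\frac{d}{dt}\int f^{1+\theta}d\Gamma=-\theta(1+\theta)I$.

Let $J$ be the radial action in the potential generated by $f$. The *action distribution* $\nu_f$ is the image under $(J,L)$ of the mass on bound orbits.

**Theorem 1.**

(i) *If $\mu$ is a continuous function of $(H,L)$ obeying Eq. (2), a weak solution exists for all $t\ge0$.*

(ii) *Let $\mu(t,q,p)$ be any measurable function obeying Eq. (2). Every weak solution converges weakly in $L^2$, as $t\to\infty$, to a stationary state $f_\infty$ of the Vlasov–Poisson system. The potential converges uniformly and the force converges in $L^2(\mathbb R^3)$. If $\mathcal E_{\rm in}<0$, then $f_\infty\ne0$.*

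(iii) *If $f_\infty\neq0$, then for every $\psi\in C_c^1((0,\infty)^2)$ and all large $t$,*

$$\Big|\int\psi\,d\nu_{f(t)}-\int\psi\,d\nu_{f_\infty}\Big|\le C_\psi\int_t^\infty I\,dt'.$$

*Moreover, $f_\infty$ is the only spherical stationary state of finite central potential with action distribution $\nu_{f_\infty}$.*

Part (i) is proved in Appendix B. We first collect some bounds. Constants never depend on time.

The standard interpolation inequality $\|\rho\|_{5/3}\le Cf_{\max}^{2/5}K^{3/5}$ and Hölder's inequality give $m(r)\le CK^{3/5}r^{6/5}$. Together with $m\le M$, this gives $|W|\le CK^{1/2}$. Property (a) then yields

$$K\le K_*,\qquad |\nabla U|\le C\min(r^{-4/5},r^{-2}),\qquad |U|\le C. \tag{5}$$

Thus $f(t)$ stays in the set $\mathcal K$ of spherical functions with $0\le f\le f_{\max}$, mass at most $M$ and $K\le K_*$. This set is compact and metrizable in the weak $L^2$ topology. The bound on $K$ makes each $m(r)$ continuous on $\mathcal K$. By dominated convergence, so are $U\in L^\infty$, $\nabla U\in L^2$ and $W$.

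The dissipation controls the flux through any ball:

$$\int_{r<R}(1+\mu|p|)\,|g|\,d\Gamma\le C_R\sqrt I. \tag{6}$$

Indeed, Eq. (2) gives $(1+\mu|p|)^2/\mu\le Cw^{1-4\theta}$, and

$$f^{1-\theta}w^{1-4\theta}=(fw)^{1-\theta}(w^{-3})^\theta\le fw+w^{-3}.$$

The right side has a bounded integral over $r<R$, so Eq. (6) follows from the Cauchy–Schwarz inequality.

## III. Stationary states with given actions

### A. Orbits in the inverse radius

Let $\rho\ne0$, $x=1/r$ and $u(x)=U(1/x)$. Since $u'(x)=-m(1/x)$, the function $u$ is convex. For $L>0$, the effective potential $v=u+L^2x^2/2$ is strictly convex, vanishes at $x=0$, and has negative slope there.

Each energy $E\in(\min v,0)$ therefore corresponds to one periodic radial orbit. Its radial momentum, action and period are

$$P(x)=\sqrt{2(E-v(x))},\qquad J=\frac1\pi\int\frac{P\,dx}{x^2},\qquad T=2\int\frac{dx}{x^2P}=2\pi\frac{\partial J}{\partial E}. \tag{7}$$

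The action increases from $0$ to $\infty$ over this range of energies, so we can invert it and write $E=E_\rho(J,L)$. On unbound orbits we set $J=\infty$.

Let $\tau$ be the time along an orbit, $\vartheta=2\pi\tau/T$, and $\langle\cdot\rangle$ the time average. For spherical integrands,

$$d\Gamma=8\pi^2L\,dL\,dE\,d\tau=8\pi^2L\,dL\,dJ\,d\vartheta, \tag{8}$$

where the last form applies to bound orbits.

A *stationary state* is a spherical $f\ge0$ of finite mass with $Df=0$. It is constant along almost every orbit (Appendix A 4). Unbound orbits last an infinite time, so finite mass forces $f$ to vanish on them. Hence $f$ is a function of $(J,L)$, with $J$ computed in its own potential.

### B. Uniqueness

**Theorem 2.** *Two spherical stationary states of finite mass and finite central potential that have the same action distribution are equal.*

*Proof.* Call the states $f_0,f_1$ and their action distribution $\nu$. They have the same mass $M$, which we may assume positive. We show that $\rho_0$ minimizes

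$$\mathcal F[\rho]=\int E_\rho(J,L)\,d\nu-W[\rho]$$

among spherical densities of mass $M$ and finite central potential.

*Comparison of the potentials.* For $0<s<M$, let $X_i(s)$ be the inverse radius of the shell of $\rho_i$ that encloses mass $s$. Newton's shell theorem gives

$$u_i(x)=-\int_0^M\min(x,X_i)\,ds,\qquad W_i=-\int_0^M sX_i\,ds. \tag{9}$$

The $X_i$ are integrable because $U_i(0)$ is finite. For any $x,y>0$ we have

$$\min(y,X_1)\le\min(x,X_0)+\mathbf 1_{x<X_0}(y-x)+\mathbf 1_{x\ge X_0}(X_1-X_0),$$

since the right side equals either $y$ or $X_1$. Integrating in $s$ gives

$$u_1(y)\ge u_0(x)+u_0'(x)(y-x)+b(x),\qquad b(x)=-\int_0^M\mathbf 1_{x\ge X_0}(X_1-X_0)\,ds. \tag{10}$$

The region $x\ge X_0(s)$ has $\rho_0$-mass $s$. Therefore

$$\int\rho_0\,b\,dq=-\int_0^M s(X_1-X_0)\,ds=W_1-W_0. \tag{11}$$

*Comparison of the orbits.* Fix $J,L>0$, and take the orbit with these actions in each potential. The two orbits have the same integral $\int P_i\,dx/x^2$. Matching partial integrals defines an increasing map $y(x)$ from the first orbit onto the second. It is $C^1$ between the turning points and satisfies

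$$\frac{P_1(y)\,y'}{y^2}=\frac{P_0(x)}{x^2}. \tag{12}$$

From now on $P_1$ means $P_1(y(x))$. Subtract the identities

$$E_1=\tfrac12P_1^2+\tfrac12L^2y^2+u_1(y),\qquad E_0=\tfrac12P_0^2+\tfrac12L^2x^2+u_0(x).$$

Using Eq. (10) and $u_0'+L^2x=-P_0P_0'$, we get

$$E_1-E_0\ge P_0\big[P_1-P_0-P_0'(y-x)\big]+b(x)+\tfrac12(P_1-P_0)^2+\tfrac12L^2(y-x)^2. \tag{13}$$

We average over the first orbit, with weight proportional to $dx/(x^2P_0)$. In the first term we use Eq. (12) and integrate by parts. There are no boundary terms, because $P_0$ vanishes at the turning points. The result is a perfect square:

$$\int\big[P_1-P_0-P_0'(y-x)\big]\frac{dx}{x^2}
=\int\frac{P_0}{x^2}\Big[\frac{y^2}{x^2y'}+y'-\frac{2y}{x}\Big]dx
=\int\frac{P_0}{x^2y'}\Big(y'-\frac yx\Big)^2dx\ge0. \tag{14}$$

*Summation over orbits.* Now integrate against $\nu$. Since $f_0$ is stationary, $\int\langle b\rangle_0\,d\nu=\int\rho_0b\,dq$. Equations (11), (13) and (14) give

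$$\mathcal F[\rho_1]-\mathcal F[\rho_0]\ge\frac12\int\big\langle(P_1-P_0)^2+L^2(y-x)^2\big\rangle_0\,d\nu. \tag{15}$$

So far only the stationarity of $f_0$ has been used. Exchanging the two states gives $\mathcal F[\rho_0]\ge\mathcal F[\rho_1]$, so the right side of Eq. (15) vanishes. For $\nu$-almost every $(J,L)$ we then have $y=x$ and $P_1=P_0$. The two orbits coincide and are traversed at the same speed, hence $f_0=f_1$. ∎

## IV. Relaxation to a stationary state

### A. Motion of the potential

Fix $0<r_1<r_2$ and $a,a'\in[r_1,r_2]$. Then $U(a)-U(a')=\int\rho\phi\,dq$, with

$$\phi(r)=\frac1{\max(a',r)}-\frac1{\max(a,r)}.$$

This function is bounded and Lipschitz, uniformly in $a,a'$, and vanishes for $r\ge r_2$. It is an admissible test function (Appendix A 3), and Eq. (4) becomes

$$\frac d{dt}\int\rho\phi\,dq=-\int g\,\phi\,d\Gamma-\int\mu g\,p\cdot\nabla\phi\,d\Gamma .$$

Writing $\operatorname{osc}$ for maximum minus minimum, Eq. (6) gives

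$$\operatorname*{osc}_{[r_1,r_2]}\big(U(t)-U(s)\big)\le C\int_s^t\sqrt I\,dt'. \tag{16}$$

This does not prove convergence, because $\sqrt I$ need not be integrable. The actions, however, drift at the integrable rate $I$.

### B. Drift of the actions

**Lemma.** *Suppose that $m(R)\ge m_*>0$ during a time interval $[t_1,t_2]$, and let $\psi\in C_c^1((0,\infty)^2)$. Then*

$$\Big|\int\psi\,d\nu_{f(t_2)}-\int\psi\,d\nu_{f(t_1)}\Big|\le C\int_{t_1}^{t_2}I\,dt, \tag{17}$$

*where $C$ may depend on $\psi,R,m_*$ but not on the interval.*

*Proof.* Choose $\Lambda$ so that $\psi$ is supported in the open box $B=(\Lambda^{-1},\Lambda)^2$. Let $\hat J$ be $J$ truncated to $[\Lambda^{-1},\Lambda]$.

By Appendix A 1, all orbits with $J\le\Lambda$ and $\Lambda^{-1}\le L\le\Lambda$ have period at most $T_*$. They lie in a fixed compact set

$$\mathcal S=\{r_1\le r\le r_2,\ |p|\le p_*,\ \Lambda^{-1}\le L\le\Lambda\},$$

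and we choose $r_1,r_2,p_*$ so that they stay away from these three bounds. By Appendix A 2, any two states $f_0,f_1\in\mathcal K$ with $m(R)\ge m_*$ satisfy, for $z_0,z_1\in\mathcal S$,

$$|\hat J_{f_0}(z_0)-\hat J_{f_1}(z_1)|\le C|z_0-z_1|+C\operatorname*{osc}_{[r_1,r_2]}(U_0-U_1). \tag{18}$$

With Eq. (16), this shows that $\hat J$ is absolutely continuous in time on $\mathcal S$, with $|\partial_t\hat J|\le C\sqrt I$.

The function $\Psi=\psi(J,L)$ is thus compactly supported, Lipschitz in phase space and absolutely continuous in time. By mollification it can be used in Eq. (4). It is constant along instantaneous orbits, so $D\Psi=0$ almost everywhere, and

$$\frac d{dt}\int\psi\,d\nu_{f(t)}=\int f\,\partial_J\psi\,\partial_t\hat J\,d\Gamma. \tag{19}$$

Next we show that $\partial_t\hat J$ has zero average on orbits. For $\zeta\in C_c^1(B)$, put $\eta(J,L)=\int_J^\infty\zeta(J',L)\,dJ'$. By Eq. (8), $\int\eta(J,L)\,d\Gamma$ does not depend on time. Differentiating gives $\int\zeta\,\partial_t\hat J\,d\Gamma=0$ for almost every $t$. Taking a countable dense family of $\zeta$, we obtain $\langle\partial_t\hat J\rangle=0$ for almost every $t$ and almost every $(J,L)\in B$.

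We may therefore replace $f$ by $f-\langle f\rangle$ in Eq. (19). Along almost every orbit $df/d\tau=g$ (Appendix A 4), so

$$\oint|f-\langle f\rangle|\,d\tau\le T_*\oint|g|\,d\tau .$$

By Eqs. (8) and (6), the right side of Eq. (19) is at most

$$C\sqrt I\int_{r\le r_2}|g|\,d\Gamma\le CI$$

in absolute value. ∎

Equation (18) also shows that $f\mapsto\int\psi\,d\nu_f$ is continuous on the part of $\mathcal K$ where $m(R)\ge m_*$.

### C. Proof of convergence

*Limit points are stationary.* Suppose that $t_n\to\infty$ and $f(t_n)\to f_*$ in $\mathcal K$. For $\phi\in C_c^1$, Eqs. (2)–(5) give

$$\Big|\frac d{dt}\int f\phi\,d\Gamma\Big|=\Big|\int g\,(\phi+\mu D\phi)\,d\Gamma\Big|\le C_\phi\sqrt I .$$

Choose $t_n'\in[t_n,t_n+1]$ with $I(t_n')\to0$. The last inequality and Eq. (3) show that $f(t_n')\to f_*$ as well. The forces converge strongly in $L^2$, so along $t_n'$

$$\int f_*D_*\phi\,d\Gamma=\lim\int fD\phi\,d\Gamma=-\lim\int g\phi\,d\Gamma=0 .$$

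*There is only one limit point.* If every limit point is zero, then $f(t)\to0$ by compactness. Otherwise let $f_*\ne0$ be a limit point. Choose $R$ and $m_*>0$ so that $m(R)\ge m_*$ on a neighborhood of $f_*$ in $\mathcal K$.

Suppose that $f(t)$ does not converge to $f_*$. Then it leaves some small closed ball of radius $\delta$ about $f_*$, contained in that neighborhood, at arbitrarily late times. By continuity there are $s_n>t_n\to\infty$ such that $f(t_n)\to f_*$, the solution stays in the ball during $[t_n,s_n]$, and $f(s_n)$ is at distance $\delta$ from $f_*$.

Along a subsequence, $f(s_n)$ tends to a stationary state $f_{**}$ at distance $\delta$ from $f_*$. The Lemma applies on $[t_n,s_n]$, and its right side tends to zero. Hence $\nu_{f_{**}}=\nu_{f_*}$. Theorem 2 gives $f_{**}=f_*$, a contradiction.

Thus $f(t)\to f_\infty$ in $\mathcal K$, which implies convergence of $U$, $\nabla U$ and $W$. Since $W\le\mathcal E_{\rm in}$, the limit is nonzero when $\mathcal E_{\rm in}<0$. If $f_\infty\ne0$, the Lemma applies on all late intervals, and with Theorem 2 it gives part (iii). This proves Theorem 1.

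## V. One-dimensional systems

Consider gravitating sheets on the line, with

$$U(q)=\int|q-q'|\,\rho(q')\,dq',\qquad W=\frac12\int\rho U\,dq .$$

Weak solutions are defined as before, without symmetry. We now allow $0\le\theta\le1/8$ in Eq. (2), so $\mu$ may be constant. Let $q_c(t)$ be a median of $\rho(t)$, that is, a minimum point of $U$.

**Theorem 3.** *Let $f_{\rm in}\ge0$ be bounded and nonzero, with $\int(1+q^2+p^2)f_{\rm in}\,d\Gamma<\infty$, and assume Eq. (2). If $\mu$ is a continuous function of $H$, a global weak solution exists. For every weak solution, $f(t,q+q_c(t),p)$ converges weakly in $L^2$ to a stationary state of mass $M$. Two stationary states of finite energy with the same action distribution differ by a translation.*

Existence is proved in Appendix B.

### A. Uniqueness

A nonzero stationary state has a unique median. Indeed, every orbit crosses the set where $U$ is minimal. If that set were an interval, $\rho$ would be positive on it, contradicting $U''=2\rho$. Translate both states so that their medians are at $0$.

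Let $x$ now denote position, and let $X_i(s)$ be the point with mass $s$ to its left. Then

$$U_i(x)=\int_0^M|x-X_i|\,ds,\qquad W_i=\int_0^M(2s-M)X_i\,ds .$$

Convexity of $|\cdot|$ gives Eq. (10) for $U_0,U_1$, with

$$b(x)=-\int_0^M\operatorname{sgn}(x-X_0)\,(X_1-X_0)\,ds .$$

Again $\int\rho_0b\,dx=W_1-W_0$.

Match orbits of equal action by $P_1(y)\,y'=P_0(x)$. Equation (13) holds with $L=0$, the averaging weight is $dx/P_0$, and Eq. (14) becomes

$$\int\big[P_1-P_0-P_0'(y-x)\big]dx=\int\frac{P_0\,(y'-1)^2}{y'}\,dx\ge0 .$$

Exchanging the states as before gives $P_1(y)=P_0(x)$ for $\nu$-almost every action. Thus $y'=1$. Each $P_i$ has its unique maximum at $0$, so $y=x$, and the states coincide.

### B. Convergence

Both $K$ and $W$ are nonnegative, hence bounded. Moreover

$$\int\rho\,|q-q_c|\,dq=U(q_c)\le\frac{2W}M,\qquad \big|U(q)-M|q-q_c|\big|\le U(q_c).$$

So $w$ is comparable to $1+p^2+|q-q_c|$, and Eq. (6) holds over the whole phase plane. The force is bounded by $M$, so ordinary cutoffs allow bounded Lipschitz test functions of $q$. The choice $\phi(q)=|q-a|-|q-a'|$ gives Eq. (16) on every interval, with a constant depending only on its length.

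Consider an orbit of spatial extent $\ell$ and energy $U(q_c)+e$. The bounds on $U$ and $U'$ give

$$2e/M\le\ell\le2\,(e+2U(q_c))/M .$$

By convexity, $E-U$ lies above the triangle of height $e$ based on the turning points. Hence $J$ is comparable to $\ell\sqrt e$, and $T\le C\ell/\sqrt e$. Orbits with $J\le\Lambda$ therefore have bounded momentum and stay within a bounded distance of $q_c$. Those with $\Lambda^{-1}\le J\le\Lambda$ have bounded period. This is all that Appendix A 2 requires.

At any time, three quarters of the mass lies within a fixed distance $R$ of the median. By weak continuity, the medians at nearby times lie within $R+1$ of that point. The proof of the Lemma thus applies on short intervals, with uniform constants. Adding these intervals gives Eq. (17) for all $t_1<t_2$. Hence $\int\psi\,d\nu_{f(t)}$ converges for every $\psi\in C_c^1(0,\infty)$.

The centered states $f(t,q+q_c(t),p)$ have bounded moments of $p^2$ and $|q|$, so their limit points have mass $M$, finite energy and median $0$. Along convergent sequences $U'$ converges pointwise and boundedly, so Eq. (18) identifies the action distribution of each limit point. The first step of Sec. IV C, applied after translation by $q_c(t_n)$, shows that each limit point is stationary. By Sec. V A they all coincide. ∎

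## VI. Conclusions

References [5,6] derived Eq. (1) and its formal dissipation law. We have shown that, under Eq. (2), it has global weak solutions for spherical and planar gravitating systems, and that each of them reaches one QSS, up to translations in the planar case. Persistent oscillations and endless drift among equilibria are both excluded. The QSS is selected by the limiting distribution of actions.

The dissipative term in Eq. (1) has the form used in the anticipated vorticity method [7] and in Casimir dissipation models [8]. Bressan *et al.* [9] showed that such double brackets need not lead to an entropy extremum, which is consistent with the selection found here. The stationarity of limit points follows LaSalle's invariance argument [10].

Theorem 2 concerns the Vlasov–Poisson system itself. Equilibria with prescribed actions are routinely computed by iteration [11,12], and Ref. [13] notes the lack of a mathematical proof for that problem. Theorem 2 settles its uniqueness part in the spherical case. The functional $\mathcal F$ is a version of the reduced energy of Lemou, Méhats and Raphaël [14], who proved local minimality for states that decrease with energy. Here no monotonicity is available, since the limit is produced by the dynamics.

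Our comparison of shells uses the idea of McCann's displacement convexity [15], in the variable $1/r$. Our comparison of orbits adapts the transport proof of the Borell–Brascamp–Lieb inequality [16] to the measure $dx\,dp/x^2$. The dimension matters. In four dimensions, the canonical scaling $(q,p)\mapsto(\lambda q,p/\lambda)$ maps a stationary state to others with the same actions.

Several questions remain open:

- We obtain no convergence rate, so the damping-time laws of Refs. [5,6] are neither confirmed nor refuted.
- The explicit coefficients of those papers can vanish and are undefined on unbound orbits. Our theorems cover them only after a cutoff that enforces Eq. (2).
- We do not prove uniqueness or exact energy conservation for weak solutions, nor strong convergence of $f$.
- We do not compute the final action distribution from the initial data, or compare the limit with that of the fine-grained evolution.

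## Appendix A: Proofs of auxiliary estimates

### 1. Size and period of orbits

Assume $f\in\mathcal K$, $m(R)\ge m_*$, $J\le\Lambda$ and $\Lambda^{-1}\le L\le\Lambda$. On a bound orbit $p^2<2|U|\le C$, so $r\ge L/|p|$ is bounded below.

Let $x_a<x_b$ be the turning points, so that $r_a=1/x_a$ is the apocenter. Suppose $r_a\ge\max(2R,3\Lambda^2/m_*)$. On $[x_a,2x_a]$ we then have

$$v'=-m(1/x)+L^2x\le-m_*/3,\qquad\text{so}\qquad P^2\ge\tfrac23m_*(x-x_a).$$

Equation (7) gives $J\ge c\sqrt{m_*r_a}$. Hence $r_a$ is bounded in all cases.

The function $P^2-L^2(x-x_a)(x_b-x)$ is concave and vanishes at both turning points, so it is nonnegative between them. Therefore

$$T\le\frac{2r_a^2}{L}\int_{x_a}^{x_b}\frac{dx}{\sqrt{(x-x_a)(x_b-x)}}=\frac{2\pi r_a^2}{L}\le T_* .$$

This is the classical bound on the apsidal angle [17].

### 2. Proof of Eq. (18)

Let $E_i,L_i$ be the energy and angular momentum of $z_i$ in the potential $U_i$. Put

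$$k_i(r)=E_i-U_i(r)-\frac{L_i^2}{2r^2},\qquad \epsilon=\max_{[r_1,r_2]}|k_0-k_1| .$$

Additive constants in $U_i$ cancel from $k_i$, and $U_i$ is uniformly Lipschitz on $[r_1,r_2]$. Hence $\epsilon$ is bounded by the right side of Eq. (18).

If $J_0>\Lambda$, lower $E_0$ until the action equals $\Lambda$. In either case the resulting orbit lies in $[r_1,r_2]$, and its radial kinetic energy is at most $k_1+\epsilon$. Thus $\min(J_0,\Lambda)$ is at most the action at energy $E_1+\epsilon$ and angular momentum $L_1$ in the potential $U_1$.

By Eq. (7), the truncated action is Lipschitz in the energy with constant $T_*/2\pi$. So $\hat J_0\le\hat J_1+T_*\epsilon/2\pi$. Exchanging the indices gives Eq. (18).

### 3. Test functions independent of momentum

Let $\phi(q)\in C_c^1$. In Eq. (4) and in the definition of $g$, use the test function $\phi(q)\lambda(L)\chi(p/N)$. Here $\chi$ is a smooth cutoff, and $\lambda$ is smooth, bounded and zero near $L=0$.

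We have $D\lambda=0$. On the support, $r\ge c/N$, so Eq. (5) gives

$$|D\chi|\le C|\nabla U|/N\le CN^{-1/5}.$$

Let $N\to\infty$ and then $\lambda\to1$. Equations (5) and (6) justify both limits by dominated convergence. Lipschitz $\phi$ follow by mollification.

### 4. Derivatives along orbits

The potential is $C^1$ for $r>0$. Where the radial momentum $p_r$ is nonzero, $(r,E,L)$ are $C^1$ coordinates, and $D=p_r\partial_r$. Near a turning point of a noncircular orbit, $(p_r,E,L)$ are $C^1$ coordinates, and $D$ is a nonzero multiple of $\partial_{p_r}$.

In these charts, by Eq. (8), $Df=g$ is an equation for a weak derivative in one variable. Fubini's theorem shows that $f$ is absolutely continuous along almost every orbit, with $df/d\tau=g$. The same argument applies in one dimension.

## Appendix B: Existence of solutions

### 1. Approximation

Let $\delta_\epsilon$ be a smooth radial mollifier, and put

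$$U^\epsilon[f]=\delta_\epsilon*\delta_\epsilon*U[f],\qquad W^\epsilon[f]=W[\delta_\epsilon*\rho].$$

On each interval $[n\epsilon,(n+1)\epsilon]$, freeze the Hamiltonian at $H_n=p^2/2+U^\epsilon[f_n]$, where $f_n=f(n\epsilon)$. Its flow $\Phi_\tau$ is smooth and complete. With $\xi$ a standard Gaussian variable and $\mu=\mu(H_n(z),L(z))$, define

$$f(n\epsilon+t,z)=\mathbb E\,f_n\big(\Phi_{-t+\sqrt{2\mu t}\,\xi}(z)\big).$$

This solves the frozen equation, which is a heat equation with drift along each orbit. It preserves spherical symmetry, the bounds $0\le f\le f_{\max}$, the mass and $\int H_nf\,d\Gamma$.

The usual Casimir identity, applied to $(f+\kappa)^{1+\theta}-\kappa^{1+\theta}$ with $\kappa\to0$, gives

$$\theta(1+\theta)\int_0^\infty I^\epsilon\,dt\le\int f_{\rm in}^{1+\theta}\,d\Gamma .$$

Since $W^\epsilon$ is a nonpositive quadratic form, during each step

$$(K+W^\epsilon)[f]-(K+W^\epsilon)[f_n]=\int H_n(f-f_n)\,d\Gamma+W^\epsilon[f-f_n]\le0 .$$

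So Eq. (5) holds uniformly in $\epsilon$, after enlarging $K_*$.

### 2. Passage to the limit

The functions $\sqrt{\mu^\epsilon}g^\epsilon$ are bounded in $L^2(dt\,d\Gamma)$. By Eq. (4), the maps $t\mapsto f^\epsilon(t)\in\mathcal K$ are equicontinuous. A subsequence therefore converges in $\mathcal K$, locally uniformly in time, with $g^\epsilon\rightharpoonup g$ in $L^2_{\rm loc}$.

The frozen potentials converge uniformly, their gradients converge in $L^2$, and $\mu^\epsilon\to\mu$ locally uniformly. Hence $g=Df$, and Eq. (4) passes to the limit.

The function $(f,g)\mapsto g^2/f^{1-\theta}$ is convex and lower semicontinuous, which gives (b). The energy inequality follows from lower semicontinuity of $K$ and continuity of $W$.

Finally, for $\phi=\chi(q/R)$,

$$\frac d{dt}\int f^\epsilon\phi\,d\Gamma=\int f^\epsilon\,(D\phi+\mu D^2\phi)\,d\Gamma=O(1/R),$$

uniformly in $\epsilon$. So no mass is lost in finite time.

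### 3. One dimension

The same construction applies, with three changes.

First, $f-f_n$ has zero mass. For a density of zero mass, $W=-\int\big(\int_{-\infty}^q\rho\big)^2dq\le0$, so the energy inequality is unchanged.

Second,

$$\frac d{dt}\int q^2f\,d\Gamma=\int\big[2qp+2\mu(p^2-qU')\big]f\,d\Gamma\le C\Big(1+\int q^2f\,d\Gamma\Big).$$

This gives tightness on finite time intervals, local uniform convergence of $U$, local $L^2$ convergence of $U'$, and convergence of $W$.

Third, for $\theta=0$ we use the Casimir $\int f\ln f\,d\Gamma$, whose dissipation is $I$. It is initially at most $M\ln f_{\max}$. It is bounded below uniformly in time, because $f\ln f\ge-fw-e^{-1-w}$.
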